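\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}

\title{Flexibility of the Stable Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Riemannian metric on a closed manifold $M$ induces a norm on $H_1(M;\R)$, called the stable norm. We address the problem of deciding which norms arise in this way. For $b_1(M)\ge2$ we prove that \emph{every} norm is the stable norm of a continuous Riemannian metric on $M$ if and only if $\dim M>b_1(M)$. The metrics are built from curves that carry Sturmian codes of their own asymptotic directions. In the remaining dimensions there is an arithmetic obstruction: each vertex of the unit ball is a singular vector. We also show that all norms are realized by $C^r$ metrics once $\dim M$ exceeds a constant multiple of $r\,b_1(M)$, that this order of growth is optimal, and that a generic norm is not realized by a $C^\infty$ metric on any closed manifold.
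\end{abstract}

\maketitle

\section{Overview}

Seen from far away, a periodic Riemannian metric looks like a norm. This \emph{stable norm} goes back to Federer \cite{F} and Gromov \cite{G}. Half its square is Mather's minimal average action for the geodesic flow, and its unit ball is the limit shape of a front moving through a periodic medium. A basic inverse problem asks which norms on the first homology of a given closed manifold are stable norms. It is discussed in geometric terms in \cite{BB,J} and in the language of homogenization, where the metric is usually only continuous, in \cite{JTY,TY}.

Several restrictions are known. For a smooth metric on $\T^2$ the stable norm is strictly convex and is differentiable in irrational directions \cite{Ba2,Ma}. Tran and Yu \cite{TY} extended the differentiability to continuous metrics on $\T^2$. For sufficiently smooth metrics on $\T^n$, Burago, Ivanov and Kleiner \cite{BIK} showed that a totally irrational direction is never a vertex of the unit ball. They also gave examples of finite smoothness in which the norm is not differentiable in such a direction. Massart \cite{Ms} bounded the irrationality of a vertex in terms of the dimension for smooth Lagrangians.

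In the other direction, Hedlund's metrics on $\T^3$ have an octahedron as their stable ball \cite{H,Ba1}. Babenko and Balacheff \cite{BB} proved that in dimension at least three every symmetric polytope with rational vertices is a stable ball; see also \cite{J,JTY}. Stable norms are therefore dense among all norms. Passing to a limit is not straightforward, because these metrics have a definite contrast across thinner and thinner tubes. For stationary random media every symmetric convex body is a limit shape \cite{HM}. In the periodic case we know of no manifold with $b_1\ge2$ on which all norms were known to occur.

To fix notation, let $M$ be a closed connected smooth manifold of dimension $d$. Put $H=H_1(M;\R)$ and $k=b_1(M)$, and let $\Lambda\subset H$ be the lattice of integer classes. The stable norm of a continuous Riemannian metric $g$ is
\begin{equation}\label{eq:stable}
\|h\|_g=\inf\Big\{\sum_i|a_i|\length_g(c_i)\colon h=\sum_ia_i[c_i]\Big\},
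\end{equation}
where the sums are finite, $a_i\in\R$, and the $c_i$ are closed piecewise $C^1$ curves. When $k\le1$ every norm is obtained by rescaling a metric. Our main theorem identifies all the other manifolds on which every norm occurs.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected manifold with $b_1(M)\ge2$. Every norm on $H_1(M;\R)$ is the stable norm of a continuous Riemannian metric on $M$ if and only if $\dim M>b_1(M)$.
\end{thm}

No assumption is made on the fundamental group or on orientability. For example, on the connected sum of two copies of $S^1\times S^2$ the stable ball can be a round disc, a polygon with irrational vertices, or a symmetric convex body with a dense set of corners.

The plan of the construction comes from Kucherenko and Quas \cite{KQ}, who realized prescribed convex functions as pressure functions on full shifts. They assign a separate subsystem to each supporting hyperplane and keep the subsystems apart by Sturmian labels. The potential takes the desired value on each subsystem and is penalized away from their union. We assign to each direction $v\in H$ a curve in $M$, which we call a lane. It follows the Sturmian discretization of the line $\R v$, and the metric along it is dictated by the prescribed value $\|v\|$. Away from the lanes the metric is enlarged.

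The new difficulty is that a curve can change lanes at a price no larger than the distance between them, and uncountably many lanes must fit into a compact manifold. We therefore place the lanes so that the distance between two of them is much larger than the distance between the corresponding lines in $H/\Lambda$. At resolution $\varepsilon$ the lines of one direction have about $\varepsilon^{-(k-1)}$ transverse positions, while a cross-section of $M$ has room for $\varepsilon^{-(d-1)}$. One spare dimension pays for the extra spacing and for the labels. The outcome is a closed $H$-valued one-form that has rank one along all the lanes, in the spirit of the counterexamples to Sard's theorem in \cite{W2,K}. This form calibrates the lanes and takes over the role of the pinning argument in \cite{KQ}.

The necessity of $d>k$ comes from Diophantine approximation. A point $v$ of the unit sphere of a norm on $H$ is a \emph{vertex} if its supporting functionals form a set of the largest possible dimension, $k-1$. Fix an auxiliary norm $|\cdot|$ on $H$, and let $|h|_v$ be the distance from $h$ to $\R v$.

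\begin{thm}\label{thm:vertex}
Let $d,k\ge2$ and let $v$ be a vertex of the stable ball of a continuous metric on $M$. Then
$$
\min\big\{|h|_v\colon h\in\Lambda\setminus\{0\},\ |h|\le T\big\}=o\big(T^{-1/(d-1)}\big)\qquad\text{as }T\to\infty.
$$
\end{thm}

For $d\le k$, and so for every torus, this implies that $v$ is singular in the sense of Khintchine. In the plane the singular directions are the rational ones, so Theorem \ref{thm:vertex} extends the theorem of Tran and Yu to all dimensions.

Lastly we consider smoother metrics. Here there is a trade-off between regularity and dimension, and we find its order of magnitude.

\begin{thm}\label{thm:smooth}
Let $k\ge2$ and let $r\ge1$ be an integer.
\begin{enumerate}[(a)]
\item If $d>(8k+4)(r+2)$, then every norm on $H$ is the stable norm of a $C^r$ metric on $M$.
\item If $d<r(k-1)/2$, then the norms on $\R^k$ that are linearly isometric to the stable norm of a $C^r$ metric on $M$ form a meagre set.
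\end{enumerate}
In particular, a Baire generic norm on $\R^k$ is not linearly isometric to the stable norm of any closed $C^\infty$ Riemannian manifold.
\end{thm}

These theorems decide when all norms occur. They do not list the norms that occur when $d\le k$, or those that come from $C^\infty$ metrics.

Section \ref{sec:stable} gives a calibration criterion, and Section \ref{sec:lanes} uses it to turn a system of lanes into a metric. Section \ref{sec:records} introduces the coding of lines. The lanes for Theorem \ref{thm:main} are constructed in Section \ref{sec:main}. In Section \ref{sec:vertices} we prove Theorem \ref{thm:vertex} and complete the proof of Theorem \ref{thm:main}. Section \ref{sec:smooth} contains the proof of Theorem \ref{thm:smooth}, and Section \ref{sec:future} lists some remaining questions.

\section{Stable norms}\label{sec:stable}

Fix a smooth closed $H$-valued one-form $\eta$ on $M$ with $\int_c\eta=[c]$ for all closed curves $c$. A \emph{period form} is a form $\Omega=\eta+dF$ with $F\in C^1(M,H)$. It has the same integrals as $\eta$ over closed curves. The following standard argument is how we will recognize a stable norm.

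\begin{lem}\label{lem:calibration}
Let $\|\cdot\|$ be a norm on $H$, let $g$ be a continuous metric, and let $\Omega$ be a period form with $\|\Omega(\xi)\|\le|\xi|_g$ for all tangent vectors $\xi$. Then $\|\cdot\|\le\|\cdot\|_g$. If moreover $v\in H$ and some $C^1$ curve $\gamma\colon\R\to M$ satisfies $\Omega(\dot\gamma)=v$ and $|\dot\gamma|_g=\|v\|$ at all times, then $\|v\|_g=\|v\|$.
\end{lem}

\begin{proof}
Every closed curve satisfies $\|[c]\|\le\int\|\Omega(\dot c)\|\le\length_g(c)$, and the first claim follows from \eqref{eq:stable}. For the second, close up $\gamma|_{[0,n]}$ by a path of bounded length. The resulting curve has class $nv+O(1)$ and length $n\|v\|+O(1)$. Dividing by $n$ and letting $n\to\infty$ gives $\|v\|_g\le\|v\|$.
\end{proof}

From now on we identify $H$ with $\R^k$ in such a way that $\Z^k=2\Lambda$. Each vector of $\Z^k$ is then the class of an orientation-preserving loop. We write $|\cdot|$ for the maximum norm on Euclidean spaces, and we put $N=d-1$.

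\section{Lanes}\label{sec:lanes}

Let $D$ be a set of vectors with $|v|=1$ whose real multiples are dense in $\R^k$. Suppose that for each $v\in D$ we are given a sequence $z_v\colon\Z\to\Z^k$ and a $C^1$ curve $E_v\colon\R\to\R^N$. Define the \emph{step} and the \emph{phase} by
$$
m_v(t)=z_v(\lfloor t\rfloor+1)-z_v(\lfloor t\rfloor),\qquad\theta_v(t)=tv-z_v(\lfloor t\rfloor).
$$
By a \emph{pair} we mean two elements $(v,t)$ and $(w,s)$ of $D\times\R$ with $s-t\in\Z$. Its \emph{separation} is $\rho=|E_v(t)-E_w(s)|$. We call these data a \emph{system of lanes} if the following conditions hold.
\begin{enumerate}[(L1)]
\item The functions $\theta_v$, $E_v$ and $\dot E_v$ are uniformly bounded, and the $\dot E_v$ are uniformly equicontinuous.
\item There are finitely many disjoint closed boxes $B_a\subset\R^N$ and vectors $m_a\in\Z^k$ with the following property. For all $v\in D$ and $n\in\Z$ there is an $a$ such that $E_v(n+\frac12)\in B_a$ and $m_v(n)=m_a$.
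\item There is a function $\omega$ with $\omega(\rho)\to0=\omega(0)$ as $\rho\to0$ such that all pairs of sufficiently small separation satisfy $m_v(t)=m_w(s)$ and
$$
|\theta_v(t)-\theta_w(s)|\le\rho\,\omega(\rho),\qquad|v-w|+|\dot E_v(t)-\dot E_w(s)|\le\omega(\rho).
$$
\end{enumerate}
For $r\ge1$ we say that the system has \emph{order $r$} if in addition the $E_v$ are smooth, their derivatives of each order are uniformly bounded, and for pairs of small separation
\begin{equation}\label{eq:order}
|\theta_v(t)-\theta_w(s)|+|v-w|+\sum_{i=1}^{r+2}|E_v^{(i)}(t)-E_w^{(i)}(s)|=O(\rho^{r+2}).
\end{equation}
The lanes themselves are the curves $\gamma_v(t)=(t,E_v(t))$ in $(\R/\Z)\times\R^N$. We denote the closure of their union by $Z$.

We use Whitney's extension theorem in the following form \cite{W1}, \cite[Chapter VI]{St}. Let polynomials $P_x$ of degree at most $q$ be attached to the points of a compact subset of a Euclidean space. If $\partial^\alpha(P_x-P_y)(y)=o(|x-y|^{q-|\alpha|})$ uniformly for $|\alpha|\le q$, then the $P_x$ are the $q$-jets of a $C^q$ function. If the errors are $O(|x-y|^{q+1-|\alpha|})$, then the function can be chosen with Lipschitz derivatives of order $q$.

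\begin{lem}\label{lem:extend}
Fix a system of lanes. Let $\varphi_v$, $v\in D$, be smooth functions on $\R$ whose derivatives of each order $i\ge0$ are uniformly bounded.
\begin{enumerate}[(a)]
\item Suppose that $\varphi_v(t)-\varphi_w(s)=o(\rho)$ and $\dot\varphi_v(t)-\dot\varphi_w(s)=o(1)$ uniformly over pairs. Then some $C^1$ function on $(\R/\Z)\times\R^N$ has, at every point $\gamma_v(t)$, the same $1$-jet as $(t,y)\mapsto\varphi_v(t)$.
\item Suppose that $\varphi_v^{(i)}(t)-\varphi_w^{(i)}(s)=O(\rho^{r+2})$ for $0\le i\le r+1$. Then the same holds for $(r+1)$-jets, with a function whose derivatives of order $r+1$ are Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q=1$ in (a) and $q=r+1$ in (b). Attach to $\gamma_v(t)$ the Taylor polynomial of order $q$ of $\varphi_v$ at $t$. Suppose that $\gamma_v(t)$ and $\gamma_w(s)$ are at a small distance $\Delta$, and choose $t'$ with $|t'-t|\le\Delta$ and $s-t'\in\Z$. By (L1) the pair $(v,t'),(w,s)$ has separation $O(\Delta)$. The $i$th derivative of our polynomial at $t'$ differs from $\varphi_v^{(i)}(t')$ by $O(\Delta^{q+1-i})$, and the hypothesis compares $\varphi_v^{(i)}(t')$ with $\varphi_w^{(i)}(s)$. Whitney's conditions follow. As they are uniform, the polynomials are well defined and extend to $Z$. Apply the theorem over two arcs covering $\R/\Z$ and combine the results by a partition of unity.
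\end{proof}

The next proposition reduces the realization problem to a statement that mentions neither the norm nor the topology of $M$.

\begin{prop}\label{prop:metric}
Let $d\ge3$. If there is a system of lanes in $\R^{d-1}$, then every norm on $H$ is the stable norm of a continuous metric on $M$. If the system has order $r$, then the metric can be chosen to be $C^r$.
\end{prop}

\begin{proof}
We first move the lanes into $M$. Enlarge the $B_a$ to open boxes $B_a^+$ with disjoint closures, and take a much larger open box $B^+$. Let $I=[\frac12-\kappa,\frac12+\kappa]$. By (L1) and (L2), for small $\kappa>0$ the open set
$$
U=\big(((\R/\Z)\setminus I)\times B^+\big)\cup\bigcup_a\big(I\times B_a^+\big)
$$
contains $Z$. It is a box with finitely many one-handles attached. Embed the closed box in a coordinate ball of $M$. Since $d\ge3$, the two feet of each handle can be joined outside the box by pairwise disjoint embedded arcs in any prescribed homotopy classes. Choose the $a$th arc so that it closes up through the box to an orientation-preserving loop of class $m_a$. Thickening the arcs gives a smooth embedding of $U$, and we regard $U$ as a subset of $M$.

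Next we build a period form. Let $\beta\colon[0,1]\to[0,1]$ be smooth with $\beta(0)=0$, $\beta(1)=1$ and $\dot\beta$ supported in the interior of $I$. Let $\Omega_0$ be the closed form on $U$ that equals $m_a\dot\beta(t)\,dt$ on the $a$th handle and vanishes elsewhere. It has the same periods on $U$ as $\eta$, so $\Omega_0=\eta+dA$ for a smooth function $A$ on $U$. The functions
$$
f_v(t)=\theta_v(t)-\beta(t-\lfloor t\rfloor)\,m_v(t)
$$
are smooth, and $\dot f_v=v-\dot\beta m_v$. By (L3) they satisfy the hypothesis of Lemma \ref{lem:extend}(a), and for a system of order $r$ they satisfy that of Lemma \ref{lem:extend}(b). Let $f$ be the resulting extension. Choose a smooth function $\chi$ with compact support in $U$ that equals $1$ near $Z$, and put $\Omega=\eta+d(\chi(A+f))$. Near $Z$ we have $\Omega=\Omega_0+df$, and hence
\begin{equation}\label{eq:rankone}
\Omega=v\,dt\qquad\text{at every point of the lane }\gamma_v.
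\end{equation}

Now let $\|\cdot\|$ be the prescribed norm. By (L1) and (L3), the quantities $\dot E_v(t)$ and $\|v\|$ are uniformly continuous functions of the point $\gamma_v(t)$. Extend them to continuous functions $W$ and $c$. For a system of order $r$, use Lemma \ref{lem:extend}(b) to make these extensions. Near $Z$ we have $c>0$, and there we define
$$
g_0=c^2\,dt^2+\sum_{i=1}^N(dy_i-W_i\,dt)^2.
$$
Extend $g_0$ from a neighbourhood of $Z$ to a metric on $M$ of the same regularity, and consider the continuous function
$$
\lambda(x)=\max\{\|\Omega(\xi)\|\colon\xi\in T_xM,\ |\xi|_{g_0}=1\}.
$$
By \eqref{eq:rankone} we have $\lambda=1$ on $Z$, $\Omega(\dot\gamma_v)=v$ and $|\dot\gamma_v|_{g_0}=\|v\|$. Suppose that a function $\psi\ge0$ vanishes on $Z$ and satisfies $1+\psi\ge\lambda$. Then Lemma \ref{lem:calibration} applies to $g=(1+\psi)^2g_0$ and shows that $\|\cdot\|_g=\|\cdot\|$ on $D$, hence on all of $H$. In the continuous case we take $\psi=\max(\lambda-1,0)$.

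Suppose finally that the system has order $r$. Let $x$ be at a small distance $\Delta>0$ from $Z$, and choose a point of a lane $\gamma_v$ within $2\Delta$ of $x$. Taylor's formula at that point gives
$$
\Omega_x=v\,dt+O(\Delta^{r+1}),\qquad c(x)=\|v\|+O(\Delta^{r+1}).
$$
Since $c\,|dt(\xi)|\le|\xi|_{g_0}$, it follows that $\lambda\le1+C\dist(\cdot,Z)^{r+1}$ near $Z$. By compactness this holds on $M$ with a larger $C$. Let $\tilde\Delta$ be a regularized distance to $Z$ \cite[Chapter VI, Theorem 2]{St}. It is comparable to $\dist(\cdot,Z)$, it is smooth off $Z$, and its derivatives of order $i$ are $O(\tilde\Delta^{1-i})$. Thus $\tilde\Delta^{r+1}$ is of class $C^r$, and a large multiple of it serves as $\psi$.
\end{proof}

\section{Sturmian records}\label{sec:records}

In this section and the next, $k\ge2$ and $D$ is the set of vectors with $|v|=1$ that have a coordinate equal to $1$. Fix such a coordinate $i(v)$ for each $v\in D$. Let $z_v(n)=\lfloor nv\rfloor$, where the integer part is taken in each coordinate. The coordinates of $(m_v(n))_{n\in\Z}$ are then Sturmian sequences with slopes $v_1,\ldots,v_k$. We need to discretize the line $t\mapsto tv$ in the same manner at all scales.

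Let $L$ be a large integer, to be fixed in Section \ref{sec:main}. For $j\ge0$ put $x_j=L^{-j^2}$ and $q_j=x_j/x_{j+1}=L^{2j+1}$, and define
$$
\varepsilon_j=x_j^{3k+1},\qquad\delta_j=x_j^2,\qquad T_j=\varepsilon_j/\delta_j=x_j^{3k-1}.
$$
These are the resolutions in position, slope and time. Let $G_0=\Z$ and $G_{j+1}=G_j+T_{j+1}(\Z+\frac12)$, so that $G_j$ is a coset of $T_j\Z$. The \emph{blocks of level $j$} are the intervals $[b,b+T_j)$ with $b\in G_j$. Each point of $G_j$ is the midpoint of a block of level $j+1$. A block of level $j+1$ meets either one or two blocks of level $j$.

The \emph{piece} of $v$ over a block $[b,b+T_j)$ is the following affine map. Its coordinate $i(v)$ is $t$. In each other coordinate, its value at $b$ is that of $bv$ rounded down to $\varepsilon_j\Z$, and its slope is that of $v$ rounded down to $\delta_j\Z$. On the block it differs from $tv$ by at most $2\varepsilon_j$.

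We define the \emph{record} of $v$ over a block by induction on the level. Over $[n,n+1)$ it consists of the piece, the index $i(v)$, and the points $z_v(n)$ and $z_v(n+1)$. Over a block $B$ of level $j+1$ it consists of the piece over $B$ together with the records over the blocks of level $j$ that meet $B$. The group $\Z\times\Z^k$ acts by translating time and space, and a record considered up to this action is called a \emph{type}.

The first lemma bounds the amount of information that is added at each level.

\begin{lem}\label{lem:count}
There is a constant $C$, depending only on $k$, with the following properties. There are at most $C$ types of level $0$. If a block $B$ of level $j+1$ meets a block $B'$ of level $j$, then each type over $B'$ is contained in at most $C^{j+2}q_j^{3k^2-3}$ types over $B$.
\end{lem}

\begin{proof}
The first claim is clear. For the second, we translate so that the record over $B'$ is fixed, and we count its extensions. The fixed record determines the index $i(v)$ and that coordinate of every piece, so only $k-1$ coordinates vary.

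Let $n_j$ be the largest number of records over a block of level $j$ that can accompany a given record over an adjacent block. The given piece leaves a bounded number of choices for the adjacent piece, because $T_j\delta_j=\varepsilon_j$. For $j\ge1$, the common endpoint of the two blocks is interior to a block of level $j-1$, whose record is known. The new block meets at most one more block of level $j-1$, and that block is adjacent to the known one. Hence $n_j\le Cn_{j-1}$. Since $n_0\le C$, we obtain $n_j\le C^{j+1}$.

The piece over $B'$ determines the line at the left endpoint of $B$ up to $3\varepsilon_j$, and its slope up to $\delta_j$. The number of possible pieces over $B$ is therefore at most
$$
C\left(\frac{\varepsilon_j}{\varepsilon_{j+1}}\cdot\frac{\delta_j}{\delta_{j+1}}\right)^{k-1}=Cq_j^{(3k+3)(k-1)}.
$$
If $B$ meets a second block of level $j$, this contributes a factor of at most $n_j$.
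\end{proof}

We say that a pair $(v,t),(w,s)$ \emph{agrees at level $j$} if the records over the blocks of level $j$ containing $t$ and $s$ have the same type.

\begin{lem}\label{lem:agree}
A pair that agrees at level $j$ agrees at all lower levels and satisfies
$$
m_v(t)=m_w(s),\qquad|\theta_v(t)-\theta_w(s)|\le4\varepsilon_j,\qquad|v-w|\le\delta_j.
$$
\end{lem}

\begin{proof}
The translation that matches the two records has the form $(s-t,m)$. It also matches the records of lower level at times $t$ and $s$, since these are contained in the given ones. At level $0$ this gives $m_v(t)=m_w(s)$ and $m=z_w(\lfloor s\rfloor)-z_v(\lfloor t\rfloor)$. Comparing the pieces of level $j$ gives $|sw-tv-m|\le4\varepsilon_j$ and $|v-w|\le\delta_j$.
\end{proof}

\section{Main Theorem}\label{sec:main}

Assume that $d>k\ge2$, so that $N\ge k\ge2$. By Proposition \ref{prop:metric}, the sufficiency in Theorem \ref{thm:main} will follow once we construct a system of lanes in $\R^N$. We give each type a parking place inside the place of its predecessor. When a record changes, we move the affected lanes to their new places without collisions. The moves are provided by the following lemma.

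\begin{lem}\label{lem:route}
Let $N\ge2$ and $0<100a\le R$. Let $p_1,\ldots,p_n$ and $p_1^*,\ldots,p_n^*$ be two $100a$-separated families in $[-2R,2R]^N$. On any time interval of length $T$ there are $C^1$ paths from $p_i$ to $p_i^*$ in $[-9R,9R]^N$ that are stationary near the ends, remain $40a$-separated at all times, and have speed at most $C_Nn^2R/T$.
\end{lem}

\begin{proof}
First translate all the $p_i$ together by $6R$ along the first axis. The translated points and the targets now form a single $100a$-separated set. Then move the points to their targets one at a time. The closed cubes of radius $40a$ about the resting points are disjoint. The moving point follows a straight segment and goes around each cube that it meets along the boundary of that cube, which is connected because $N\ge2$. Each of the $n+1$ moves is polygonal and has length at most $C_NnR$. Parametrize the moves so that they stop at every corner.
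\end{proof}

We now choose the places. Let $R_j=x_j^{3k}$, and take $L$ so large that $R_j/R_{j+1}=q_j^{3k}\ge100$. The cube $[-R_j,R_j]^N$ contains a $100R_{j+1}$-separated set $S_j$ with
$$
\#S_j\ge\big(q_j^{3k}/100\big)^N\ge100^{-k}q_j^{3k^2}.
$$
Since $q_j^3=L^{6j+3}$, we may fix $L$ so that $\#S_0\ge C$ and $\#S_{j+1}\ge C^{j+2}q_j^{3k^2-3}$ for all $j$, where $C$ comes from Lemma \ref{lem:count}.

Assign distinct points of $S_0$ to the types of level $0$. For each pair of intersecting blocks $B,B'$ of levels $j+1$ and $j$, and each type over $B'$, assign distinct points of $S_{j+1}$ to the types over $B$ that contain it. We make these choices invariant under integer shifts of time. For $v\in D$, let $y_j(t)\in S_j$ be the point assigned by the blocks of levels $j$ and $j-1$ that contain $t$. (Here and below, level $-1$ is to be ignored.) The function $y_j$ is piecewise constant, and it can jump only on $G_j\cup G_{j-1}$.

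We would like to use $\sum_jy_j$ as the curve $E_v$, so we must remove its jumps. For $b\in G_j$ we call $[b-T_{j+1}/8,\,b+T_{j+1}/8]$ a \emph{window of level $j$}. It lies inside a single block $B$ of level $j+1$ and a single block $B^\circ$ of level $j-1$. Windows of consecutive levels are disjoint.

Fix such a window and a type over $B^\circ$, and consider all the types over $B$ that contain this type. Each of them determines the types over the two blocks of level $j$ adjacent to $b$. It therefore determines the values of $y_j+y_{j+1}$ before and after $b$. The values before $b$ are $100R_{j+2}$-separated. Indeed, either the types of level $j$ before $b$ differ, in which case the values are at least $98R_{j+1}$ apart, or they coincide, in which case the points $y_{j+1}$ are distinct. The same is true after $b$. Apply Lemma \ref{lem:route} with $R=R_j$ and $a=R_{j+2}$, again making the choices invariant under integer shifts of time. This gives a path $Y_j$ on the window for each of these types.

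The number of paths in one application of the lemma is at most $(R_j/R_{j+2})^N=L^{O(j)}$. Also $R_j/T_{j+1}=x_jq_j^{3k-1}$. Hence
\begin{equation}\label{eq:speed}
|\dot Y_j|\le L^{-j^2+O(j)},
\end{equation}
where the implied constant depends only on $k$ and $N$. We set $\dot Y_j=0$ outside the windows of level $j$.

Define $E_v(t)$ to be the sum $\sum_{j\ge0}y_j(t)$ in which $y_j(t)+y_{j+1}(t)$ is replaced by $Y_j(t)$ whenever $t$ lies in a window of level $j$. No index is involved in two replacements at the same time. For every $i$, the terms that involve only levels $i$ and higher have a sum of norm at most
\begin{equation}\label{eq:tail}
9(R_i+R_{i+1}+\cdots)\le10R_i.
\end{equation}

\begin{lem}\label{lem:C1}
Each $E_v$ is of class $C^1$, with $\dot E_v=\sum_j\dot Y_j$. Conditions (L1) and (L2) hold.
\end{lem}

\begin{proof}
Consider $y_0+\cdots+y_J$ with the replacements made for $j<J$. These functions converge uniformly to $E_v$. Their only jumps occur on $G_J$ and have size at most $2R_J$. Between the jumps the derivative is $\sum_{j<J}\dot Y_j$. On a bounded interval the jumps add up to $O(R_J/T_J)=O(x_J)$, which tends to zero. Together with \eqref{eq:speed}, this proves the formula for $\dot E_v$.

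Up to integer shifts of time, only finitely many paths are used at each level. So \eqref{eq:speed} also gives the boundedness and equicontinuity required in (L1).

The time $n+\frac12$ lies in no window of level $0$. By \eqref{eq:tail}, $E_v(n+\frac12)$ is within $10R_1$ of the point of $S_0$ assigned to the type over $[n,n+1)$. This type determines $m_v(n)$. The cubes of radius $10R_1$ about the assigned points are disjoint, so they satisfy (L2).
\end{proof}

It remains to show that lanes with different records stay apart at all times, including the times at which they are being moved.

\begin{lem}\label{lem:separation}
Suppose that $j$ is the lowest level at which a pair fails to agree. Then its separation is at least $20R_{j+2}$.
\end{lem}

\begin{proof}
The times $t$ and $s$ lie in corresponding windows, so the sums defining $E_v(t)$ and $E_w(s)$ are grouped in the same way. The terms that involve only levels below $j$ coincide. There are three possibilities for the term that involves level $j$.

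If it is $y_j$, then its two values are distinct points of $S_j$, because the types of level $j-1$ coincide. They differ by at least $100R_{j+1}$. By \eqref{eq:tail}, the later terms change the difference by at most $20R_{j+1}$.

If it is $Y_{j-1}$, then the two paths come from the same application of Lemma \ref{lem:route} and belong to different types of level $j$. They differ by at least $40R_{j+1}$, and the later terms contribute at most $20R_{j+1}$.

If it is $Y_j$, then the paths again come from the same application of Lemma \ref{lem:route}. They belong to different types of level $j+1$, since these contain the differing types of level $j$. The paths differ by at least $40R_{j+2}$, and the later terms contribute at most $20R_{j+2}$.
\end{proof}

We can now verify (L3). If a pair agrees at every level, then all the differences in (L3) vanish. Otherwise let $j$ be as in Lemma \ref{lem:separation}, so that $j\to\infty$ uniformly as $\rho\to0$. For small $\rho$ we apply Lemma \ref{lem:agree} at level $j-1$. It gives $m_v(t)=m_w(s)$, $|v-w|\le\delta_{j-1}$, and
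$$
\frac{|\theta_v(t)-\theta_w(s)|}{\rho}\le\frac{4\varepsilon_{j-1}}{20R_{j+2}}\le L^{-(3k+1)(j-1)^2+3k(j+2)^2}.
$$
The exponent is $-j^2+O(j)$, so the right side tends to zero. The velocities $\dot Y_i$ of the two lanes coincide for $i\le j-2$. Hence $|\dot E_v(t)-\dot E_w(s)|$ is bounded by twice a tail of the convergent series given by \eqref{eq:speed}. This proves (L3), and with it the sufficiency in Theorem \ref{thm:main}.

\begin{rem}
Let $V\subset H$ be a subspace spanned by integer classes, with $2\le\dim V<d$. Then every norm on $V$ is the restriction of the stable norm of a continuous metric. To see this, extend the norm to $H$ in any way and carry out the construction with $V$ in place of $\R^k$. Lemma \ref{lem:calibration} gives equality of the two norms on $V$. In particular, the section of the stable ball of $\T^n$ by a given rational hyperplane can be any symmetric convex body when $n\ge3$.
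\end{rem}

\section{Vertices of the stable ball}\label{sec:vertices}

We turn to Theorem \ref{thm:vertex}. As in \cite{BIK,Ms}, the idea is to close up a minimizing curve when it nearly returns to itself. The point is that, even for a continuous metric, a gap of size $\delta$ can be closed at a cost of $o(\delta)$.

Let $v$ be a vertex, and choose $u$ in the relative interior of its set of supporting functionals. Then $u(v)=\|v\|_g=1$. Moreover $u+\xi\le\|\cdot\|_g$ for all sufficiently small functionals $\xi$ with $\xi(v)=0$. Taking the supremum over $\xi$, we find $c>0$ such that
\begin{equation}\label{eq:vertex}
\|h\|_g\ge u(h)+c|h|_v\qquad\text{for all }h\in H.
\end{equation}

Let $\hat M$ be the cover of $M$ with deck group $\Lambda$, whose action we write additively. Denote its Riemannian distance by $\dist$. By \eqref{eq:stable} we have $\dist(x,x+h)\ge\|h\|_g\ge|u(h)|$. For a fixed $x_0\in\hat M$, the function
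$$
G(x)=\inf_{h\in\Lambda}\big(\dist(x_0+h,x)+u(h)\big)
$$
is therefore finite. It is $1$-Lipschitz and satisfies $G(x+h)=G(x)+u(h)$. We call a $1$-Lipschitz curve $\gamma\colon\R\to\hat M$ \emph{calibrated} if $G(\gamma(t))-G(\gamma(s))=t-s$ for all $s,t$. In that case $\dist(\gamma(s),\gamma(t))=|t-s|$.

\begin{lem}\label{lem:exists}
There is a calibrated curve.
\end{lem}

\begin{proof}
Let $\sigma\in(0,1)$. Since $u(v)=\|v\|_g$, formula \eqref{eq:stable} gives a nonconstant closed curve $c_\sigma$ with $u([c_\sigma])\ge(1-\sigma)\length_g(c_\sigma)$. Traverse it repeatedly at unit speed and lift it to a curve $\gamma$ in $\hat M$. The function $t-G(\gamma(t))$ is nondecreasing and has mean slope at most $\sigma$. So on some interval of length $\sigma^{-1/2}$ it increases by at most $2\sigma^{1/2}$. Centre these intervals at $0$, apply deck transformations, and let $\sigma\to0$. The Arzel\`a--Ascoli theorem gives the required limit.
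\end{proof}

The next lemma bounds the cost of passing from one calibrated curve to a nearby one.

\begin{lem}\label{lem:switch}
Let $\varepsilon>0$ and $K=1/\varepsilon$. The following holds for all sufficiently small $\delta$. If $\gamma_1,\gamma_2$ are calibrated and $\dist(\gamma_1(0),\gamma_2(0))\le\delta$, then the points $a_1=\gamma_1(-K\delta)$ and $b_2=\gamma_2(K\delta)$ satisfy
$$
\dist(a_1,b_2)\le G(b_2)-G(a_1)+\varepsilon\delta.
$$
\end{lem}

\begin{proof}
For $i=1,2$ write $a_i,o_i,b_i$ for the values of $\gamma_i$ at $-K\delta,0,K\delta$. We claim that for small $\delta$,
\begin{equation}\label{eq:cross}
\dist(a_1,b_2)+\dist(a_2,b_1)\le4K\delta+\varepsilon\delta.
\end{equation}
Suppose that this fails along a sequence $\delta\to0$, and rescale distances by $1/\delta$. Since $g$ is continuous and $M$ is compact, along a subsequence the six points converge to a configuration in Euclidean space. In the limit $o_i$ is the midpoint of a segment $[a_i,b_i]$ of length $2K$. Put $p=(b_1-o_1)+(b_2-o_2)$ and $e=o_2-o_1$. Their Euclidean lengths are at most $2K$ and $1$, and we have $b_2-a_1=p+e$ and $b_1-a_2=p-e$. By the parallelogram law the two distances add up to at most $2\sqrt{4K^2+1}\le4K+\varepsilon/2$. This contradiction proves \eqref{eq:cross}.

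Now subtract from \eqref{eq:cross} the inequality $\dist(a_2,b_1)\ge G(b_1)-G(a_2)$, and use $G(b_i)-G(a_i)=2K\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
Let $\gamma$ be calibrated, let $\varepsilon>0$, and let $\delta$ be small. The manifold $M$ is covered by at most $C\delta^{-d}$ sets of diameter at most $\delta$. Apply the pigeonhole principle to the projections of the points $\gamma(3\delta i)$, $i=0,1,2,\ldots$. We obtain times $t_1,t_2$ and $h\in\Lambda$ with
$$
3\delta\le t_2-t_1\le3C\delta^{1-d},\qquad\dist(\gamma(t_2),\gamma(t_1)+h)\le\delta.
$$
Since $\dist(\gamma(t_1),\gamma(t_2))\ge3\delta$, we have $h\ne0$. Also $\|h\|_g\le t_2-t_1+\delta$. This shows that $|h|\le C'\delta^{1-d}$, with $C'$ independent of $\varepsilon$ and $\delta$. As $\Lambda$ is discrete, it also shows that $t_2-t_1\ge2K\delta$ for small $\delta$.

Apply Lemma \ref{lem:switch} to $\gamma_1(t)=\gamma(t_2+t)$ and $\gamma_2(t)=\gamma(t_1+t)+h$. With $x=\gamma(t_1+K\delta)$ we have $b_2=x+h$ and $\dist(x,a_1)=G(a_1)-G(x)$. Therefore
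$$
\|h\|_g\le\dist(x,a_1)+\dist(a_1,b_2)\le G(x+h)-G(x)+\varepsilon\delta=u(h)+\varepsilon\delta.
$$
By \eqref{eq:vertex} we get $|h|_v\le\varepsilon\delta/c$. Given a large $T$, choose $\delta$ so that $C'\delta^{1-d}=T$. Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Suppose that $d\le k$. Since $k\ge2$, we have $d\ge2$. There exist \emph{badly approximable} vectors $v$, that is, vectors with $|h|_v\ge c|h|^{-1/(k-1)}$ for some $c>0$ and all nonzero $h\in\Lambda$. One example has coordinates $(1,2^{1/k},\ldots,2^{(k-1)/k})$ in a basis of $\Lambda$; see \cite{Sc}. By Theorem \ref{thm:vertex}, a symmetric polytope with such a vertex is not the stable ball of a continuous metric on $M$.

\section{Metrics of finite smoothness}\label{sec:smooth}

The lanes of Section \ref{sec:main} are rearranged very often at small scales. For a system of order $r$ the small scales must instead move slowly, so we use blocks whose lengths grow with the level. We avoid collisions by storing different scales in different coordinates, as in Assouad's embedding theorem \cite{A}. The notation in this section is independent of Sections \ref{sec:records} and \ref{sec:main}.

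Let $P$ be a large even integer, and put $Q=P^{r+2}$ and $T_j=Q^j/2$. The blocks of level $j\ge0$ are the intervals $[bT_j,(b+1)T_j)$ with $b\in\Z$. Let $D$ consist of the vectors with $|v|=1$ whose coordinates lie in $\Z[1/Q]$.

A \emph{piece} of level $j$ is an affine map on a block of level $j$ whose initial value lies in $Q^{-j}\Z^k$ and whose slope lies in $Q^{-2j}\Z^k$. Fix $v\in D$. For all large $j$ the restrictions of $t\mapsto tv$ are pieces, and we use them. We then descend through the levels. The piece over a block of level $j$ is obtained by restricting the piece of level $j+1$ and rounding its initial value and slope down. Thus finer pieces determine coarser ones. Summing the rounding errors shows that at level $j$,
\begin{equation}\label{eq:errors}
|\text{piece}(t)-tv|\le4Q^{-j},\qquad|\text{slope}-v|\le2Q^{-2j}.
\end{equation}
Let $z_v(n)\in\Z^k$ be the initial value of the piece of level $0$ that starts at $n$.

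The \emph{type} of a block of level $j$ is the triple of pieces over it and its two neighbours, considered up to translation by $Q^{j+1}\Z\times\Z^k$. In particular the type determines $b$ modulo $2Q$. A pair $(v,t),(w,s)$ \emph{agrees at level $j$} if $s-t\in Q^{j+1}\Z$ and the blocks of level $j$ containing $t$ and $s$ have the same type. In that case the pieces of all lower levels match throughout the three blocks. So the pair agrees at every level $i<j$, and the two neighbouring blocks of level $i$ have matching types as well.

We first show that boundedly many symbols per level suffice to detect disagreement.

\begin{lem}\label{lem:colour}
There is a constant $C_k$ such that the types of each level can be coloured with $C_kQ^{4k+1}$ colours in the following way. Distinct types of level $0$ have distinct colours. If $j$ is the lowest level at which a pair fails to agree, then the blocks of level $j$ containing $t$ and $s$ have different colours.
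\end{lem}

\begin{proof}
By \eqref{eq:errors}, a piece leaves at most $C_k$ choices for its two neighbours. There are thus $O(Q)$ types of level $0$, and we colour them differently.

For $j\ge1$, join two distinct types by an edge if some translation in $T_j\Z\times\Z^k$ brings their middle pieces to the same block, with initial values within $20Q^{2-j}$ and slopes within $8Q^{2-2j}$. Given a type, a type joined to it has $O(Q^{2k})$ possible middle initial values and $O(Q^{2k})$ possible middle slopes. It has $O(1)$ possible neighbouring pieces and $2Q$ possible values of $b$ modulo $2Q$. The degrees in this graph are therefore $O(Q^{4k+1})$. Colour it greedily.

Suppose that a pair agrees at level $j-1$. Then $s-t\in2T_j\Z$. By \eqref{eq:errors}, after a translation the two lines are within $8Q^{1-j}$ at time $t$, and their slopes are within $4Q^{2-2j}$. Using \eqref{eq:errors} again, we see that the two types of level $j$ are equal or joined by an edge. If they are equal, then the translation matching them shifts time by $s-t$, so the pair agrees at level $j$. Otherwise their colours differ.
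\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}(a)]
Let $N'=(2k+1)(r+2)$, so that $N\ge4N'$. The cube $[0,1]^{N'}$ contains a $10P^{-2}$-separated set of at least $(P^2/10)^{N'}=10^{-N'}Q^{4k+2}$ points. For large $P$ we may take the colours of Lemma \ref{lem:colour} to be points of this set. Choose four disjoint groups of $N'$ coordinates in $\R^N$, indexed by $(\Z/2\Z)^2$. Let $e_v(j,b)\in\R^N$ be the colour of the $b$th block of level $j$, placed in the group $(j,b)\bmod2$. Take a smooth function $\zeta\colon\R\to[0,1]$ that equals $1$ on $[0,1]$ and is supported in $(-\frac14,\frac54)$. Define
$$
E_v(t)=\sum_{j\ge0}P^{-j}\sum_{b\in\Z}\zeta(t/T_j-b)\,e_v(j,b).
$$
These curves are smooth, with uniform bounds on the derivatives of each order, and (L1) holds. At any time, each level contributes at most one term to each group of coordinates.

At time $n+\frac12$, the coordinates of $E_v$ in the group $(0,1)$ are within $2P^{-2}$ of the colour of the block $[n+\frac12,n+1)$. The type of this block determines $z_v(n+1)-z_v(n)$. Hence (L2) holds, with boxes that have radius $3P^{-2}$ in this group and are large in the other coordinates.

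Suppose that $j$ is the lowest level at which a pair fails to agree. The contributions of the levels $i\le j-2$ to $E_v$ near $t$ and to $E_w$ near $s$ then coincide. Since $s-t\in2T_j\Z$, the blocks of level $j$ containing $t$ and $s$ use the same group of coordinates. Both have weight $\zeta=1$, and their colours differ. The only other levels that can affect the difference in this group are $j+2,j+4,\ldots$. Therefore
$$
\rho\ge P^{-j}(10P^{-2}-2P^{-2}),\qquad\text{and so}\qquad Q^{-j}=O(\rho^{r+2}).
$$
For small $\rho$ we have $j\ge2$. Agreement at level $j-1$ then matches the pieces of level $0$ that start at $\lfloor t\rfloor$ and $\lfloor t\rfloor+1$ with those that start at $\lfloor s\rfloor$ and $\lfloor s\rfloor+1$. It follows that $m_v(t)=m_w(s)$, and \eqref{eq:errors} gives
$$
|\theta_v(t)-\theta_w(s)|\le8Q^{1-j},\qquad|v-w|\le4Q^{2-2j}.
$$
Finally, for each $i\ge1$,
$$
|E_v^{(i)}(t)-E_w^{(i)}(s)|\le C_i\sum_{l\ge j-1}P^{-l}T_l^{-i}=O(Q^{-j}).
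$$
If the pair agrees at all levels, then all these differences vanish. This proves (L3) and \eqref{eq:order}. We have a system of lanes of order $r$, and Proposition \ref{prop:metric} completes the proof.
\end{proof}

The opposite bound comes from counting. The \emph{$\varepsilon$-entropy} of a set is the logarithm of the least number of $\varepsilon$-balls that cover it. We give the space of norms on $\R^k$ the uniform distance over the unit cube. It is an open subset of the complete space of seminorms, and hence a Baire space.

\begin{proof}[Proof of Theorem \ref{thm:smooth}(b)]
Fix a smooth metric $g_*$ on $M$. For $n\ge1$ let $\mathcal G_n$ be the set of metrics with $n^{-1}g_*\le g\le ng_*$ and $C^r$ norm at most $n$. By the theorem of Kolmogorov and Tikhomirov \cite{KT}, its $\varepsilon$-entropy in the uniform distance is $O(\varepsilon^{-d/r})$. Let $\mathcal N_n$ be the set of norms $\|A\,\cdot\|_g$, where $g\in\mathcal G_n$ and $A\in\mathrm{GL}_k(\R)$ has $\|A^{\pm1}\|\le n$. An inequality $g\le(1+\varepsilon)^2g'$ implies $\|\cdot\|_g\le(1+\varepsilon)\|\cdot\|_{g'}$, so these norms depend on $(g,A)$ in a Lipschitz manner. The matrices add only $O(\log(1/\varepsilon))$ to the entropy. Hence the closure of $\mathcal N_n$ has $\varepsilon$-entropy $O(\varepsilon^{-d/r})$.

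On the other hand, every nonempty open set of norms has $\varepsilon$-entropy at least $c\varepsilon^{-(k-1)/2}$ for small $\varepsilon$. We recall the argument of Dudley \cite{D}. The open set contains a norm whose unit sphere is smooth and positively curved. Its unit ball has at least $c\varepsilon^{-(k-1)/2}$ disjoint antipodal pairs of caps of depth $\varepsilon$. Cutting off different collections of these pairs produces norms in the open set whose mutual distances are at least a constant multiple of $\varepsilon$.

If $d/r<(k-1)/2$, it follows that every $\mathcal N_n$ is nowhere dense. Their union contains all the norms in the statement.
\end{proof}

The last assertion of Theorem \ref{thm:smooth} follows from (b). There are only countably many closed manifolds up to diffeomorphism, and a $C^\infty$ metric on one of them is $C^r$ for some $r>2d/(k-1)$.

\section{Future Directions}\label{sec:future}

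For $k\ge2$ and $r\ge1$, let $d(k,r)$ be the least dimension of a manifold with $b_1=k$ on which all norms are realized by $C^r$ metrics. We have shown that
$$
\max\{k+1,\ r(k-1)/2\}\le d(k,r)\le(8k+4)(r+2)+1.
$$
We made no attempt to optimize the upper bound.

\begin{q}
What is $d(k,r)$? Does it suffice for every manifold with $b_1=k$, as in the continuous case?
\end{q}

On tori, Theorem \ref{thm:vertex} leaves room for irrational vertices, since there are irrational singular directions in $\R^n$ for $n\ge3$.

\begin{q}
Can the stable ball of a continuous metric on $\T^3$ have a totally irrational vertex? Is every smooth, strictly convex, symmetric body in $\R^3$ the stable ball of such a metric?
\end{q}

The rational polytopes of \cite{BB} can be realized in any given conformal class. Our metrics do not come with this control, because the lanes are made orthogonal to the slices $t=\mathrm{const}$.

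\begin{q}
Does Theorem \ref{thm:main} remain true for continuous metrics in a prescribed conformal class?
\end{q}

\end{document}
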